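\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\G}{\mathcal{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ii}{\mathrm{i}}
\allowdisplaybreaks

\begin{document}
\title{Analysis of the Nordsieck BDF schemes with variable steps for stiff problems:
sharp step ratios and holding times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Several standard stiff solvers change the step size of the $k$-step backward differentiation formula (BDF$k$) by re-sampling an interpolation polynomial. To protect stability, they bound the step ratios by a number $R$ and hold each step size for $m$ steps. We determine how large $m$ must be. For $k=2$ and $m=1$, the scheme is A-stable if and only if $R\le3$, while $m=2$ gives A-stability for every $R$. For $3\le k\le6$, the threshold between A($\alpha$)-stability and exponential instability is
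$m=(k-2)\ln R/|\ln\rho_k|+O(1)$,
where $\rho_k$ is the largest modulus of a parasitic root. In particular, no fixed holding time works for all $R$. In all the stable cases we prove an error bound of order $k$ for linear problems, independent of the stiffness. Finally, we show that the rule $R=10$, $m=k+1$ of the code LSODE is A$_0$-stable for $k=2,3$ and admits exponentially growing solutions for $k=4,5$.
\end{abstract}

\section{Introduction}

We study variable-step time discretizations of the stiff linear problem
\begin{equation}\label{ode}
u'(t)=Au(t)+g(t),\quad t>0,\qquad u(0)=u_0.
\end{equation}
Here $A$ is a bounded operator on a complex Hilbert space, with numerical range in the sector
\[
\Sigma_\alpha:=\{z\in\mathbb C:\ |\arg(-z)|\le\alpha\}\cup\{0\},\qquad 0\le\alpha\le\pi/2.
\]
Space discretizations of diffusion equations lead to $\alpha<\pi/2$, and those of wave equations to $\alpha=\pi/2$. None of our constants depends on $\|A\|$.

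There are two classical ways of running a BDF scheme on a nonuniform grid. The \emph{variable-coefficient} technique recomputes the formula from the actual nodes. It has a large stability theory, see for instance \cite{Grigorieff,GZ,LiLiao,LZ}. The \emph{interpolation} technique of Nordsieck \cite{Nordsieck} keeps the uniform-grid formula and obtains the missing back values from a polynomial. It is used in LSODE \cite{LSODE} and in the BDF option of MATLAB's \texttt{ode15s} \cite{SR}. At order two it also coincides with the fixed-leading-coefficient formula of VODE \cite{VODE}. The two techniques define different schemes, and results for the first do not carry over to the second.

Gear and Tu \cite{GT} observed that frequent interpolatory step changes can cause instability. They proved that Adams methods remain stable if the changes are separated by a fixed number of equal steps. The reason is that the parasitic components of an Adams method vanish after finitely many steps. Those of a BDF scheme only decay. This raises the question of how long a BDF scheme must hold its step size. In practice one waits $k+1$ steps and then allows an increase by a factor of at most $10$ \cite{LSODE}.

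Conditions for the zero-stability of Nordsieck methods were given by Skeel and Jackson \cite{SJ} and, for BDF, by Calvo, Lisbona and Montijano \cite{CLM}. For stiff problems, the works closest to ours are those of Calvo, Montijano and R\'andez \cite{CMR} on the A$_0$-stability of variable-step BDF schemes, and of Butcher and Heard \cite{BH}, who obtained A($\alpha$)-stability with $\alpha\approx70^\circ$ at order two under a step-ratio bound. Heard \cite{Heard} modified the rescaling in order to admit larger ratios. However, zero-stability in the classical sense of bounded products of Nordsieck matrices requires $R\le\sqrt3$ for $k=2$ without holding, and $R<4$ for $k=3$ with four held steps (Remark \ref{rem:classical}). It therefore cannot justify the practical rule. To our knowledge, it has remained open which ratios and holding times actually allow the solutions of \eqref{ode} to be amplified, and for which ratios the second order scheme stays A-stable.

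\subsection{The Nordsieck BDF schemes}

Let $0=t_0<t_1<\cdots$ be a grid with steps $\tau_n:=t_n-t_{n-1}$ and $\tau:=\sup_n\tau_n<\infty$. Put $\tau_0:=\tau_1$ and $r_n:=\tau_n/\tau_{n-1}$. For $R\ge1$ and an integer $m\ge1$, let $\G(R,m)$ be the class of grids such that
\begin{enumerate}
\item[\textbf{G1}.] $0<r_n\le R$ for all $n$;
\item[\textbf{G2}.] every maximal run of equal consecutive steps has at least $m$ members.
\end{enumerate}
There is no lower bound on the ratios, and \textbf{G2} is void for $m=1$.

Fix $2\le k\le6$ and define
\[
\Lambda(x):=\prod_{j=1}^k\Big(1+\frac xj\Big)=\sum_{i=0}^k\beta_ix^i,\qquad
\delta(v):=\sum_{j=1}^k\frac{v^j}{j},
\]
so that $\beta_0=1$ and $\beta_1=\delta(1)$. The Nordsieck BDF$k$ scheme computes polynomials $P_n$ of degree at most $k$, and approximations $y^n:=P_n(t_n)$ of $u(t_n)$, from
\begin{equation}\label{scheme}
P_n(t)=P_{n-1}(t)+e_n\Lambda\Big(\frac{t-t_n}{\tau_n}\Big),\qquad
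P_n'(t_n)=AP_n(t_n)+g(t_n).
\end{equation}
The second equation determines the correction $e_n$, and a starting polynomial is always assumed to satisfy it. Since $\Lambda$ vanishes at $-1,\dots,-k$, \eqref{scheme} is the uniform-grid BDF$k$ formula with back values $P_{n-1}(t_n-j\tau_n)$, $1\le j\le k$.

We measure data at time level $j$ by
\[
\|P\|_j:=\|P(t_j)\|+\tau^2\sum_{i=2}^k\tau_j^{i-2}\|P^{(i)}(t_j)\|.
\]
The scheme is called \emph{stable in $\Sigma_\alpha$ on $\G(R,m)$} if, for the test equation $u'=\lambda u$,
\begin{equation}\label{stable}
|y^n|\le C\|P_j\|_j\qquad\text{for all }n\ge j\ge0,
\end{equation}
with one constant $C$ for all grids in $\G(R,m)$, all $\lambda\in\Sigma_\alpha$ and all starting polynomials $P_j$. We speak of A-stability if $\alpha=\pi/2$ and of A$_0$-stability if $\alpha=0$. For the linear start $P_0(t)=u_0+tu'(0)$, \eqref{stable} gives $|y^n|\le C|u_0|$ for all times.

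The scheme is called \emph{exponentially unstable on $\G(R,m)$} if, on some grid of this class with periodic steps, it has a solution for $u'=-u$ with $\limsup_n|y^n|^{1/n}>1$. This excludes \eqref{stable} for every $\alpha$, and it does not depend on the choice of norm.

\subsection{Summary of the main results}

We use the following uniform-grid facts \cite[Section V.2]{HW}. The characteristic equation of BDF$k$ is
\begin{equation}\label{char}
\delta(1-1/\mu)=z.
\end{equation}
For $z=0$ it has the simple root $\mu=1$, and the other roots have maximal modulus $\rho_k<1$. For $\alpha<\alpha_k$ and $z\in\Sigma_\alpha\setminus\{0\}$, all roots lie in the open unit disc, where $\alpha_k\approx86.03^\circ,73.35^\circ,51.84^\circ,17.84^\circ$ for $k=3,4,5,6$. Set
\[
m_k(R):=\frac{(k-2)\ln R}{|\ln\rho_k|}.
\]
The factor multiplying $\ln R$ is about $1.2$, $3.5$, $8.7$ and $27$ for $k=3,4,5,6$. We prove the following.
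\begin{itemize}
\item BDF2 is A-stable on $\G(3,1)$ and exponentially unstable on $\G(R,1)$ for every $R>3$. It is A-stable on $\G(R,2)$ for every $R$ (Theorems \ref{thm:three} and \ref{thm:twice}).
\item For $3\le k\le6$ and $\alpha<\alpha_k$, there is a constant $c$, independent of $R$, such that BDF$k$ is stable in $\Sigma_\alpha$ on $\G(R,m)$ if $m\ge m_k(R)+c$, and exponentially unstable if $m\le m_k(R)-c$ (Theorems \ref{thm:upper} and \ref{thm:lower}).
\item Stability implies convergence of order $k$ for \eqref{ode} (Theorem \ref{thm:error}).
\item On $\G(10,k+1)$ with $2\le k\le5$, BDF$k$ is A$_0$-stable if and only if $k\le3$ (Theorem \ref{thm:lsode}).
\end{itemize}

Section 2 introduces the step matrices and a stability criterion. Sections 3 and 4 treat the second order and the higher order schemes, respectively. The error estimate is derived in Section 5, and the rule of LSODE is examined in Section 6. Section 7 lists what remains open.

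\section{Step matrices and a stability criterion}

In Sections 2--4 we consider $u'=\lambda u$ with $\re\lambda\le0$ and write $z_n:=\lambda\tau_n$. It suffices to prove \eqref{stable} for $\lambda\ne0$, since the case $\lambda=0$ follows by continuity. We write $|\cdot|$ for the maximum norm of a coordinate vector and $\|\cdot\|$ for the induced matrix norm.

\subsection{Properties of the step matrices}

Since $P_n'(t_n)=\lambda y^n$, we may describe $P_n$ by $X^n=(y^n,w^n)$, $w^n=(w^n_2,\dots,w^n_k)$, where
\begin{equation}\label{coord}
P_n(t_n+\tau_nx)=y^n(1+z_nx)+z_n^2\sum_{i=2}^kw_i^nx^i.
\end{equation}
Note that
\begin{equation}\label{datanorm}
|y^j|+|\lambda\tau|^2|w^j|\le\|P_j\|_j.
\end{equation}
Changing the step by a factor $r$ multiplies $X$ by
\[
S(r):=\diag(1,D(r)),\qquad D(r):=\diag(1,r,\dots,r^{k-2}).
\]
If $(y,w)$ is the rescaled vector and $z=z_n$, then \eqref{scheme} gives $(\beta_1-z)e_n=z^2[y+\sum_l(z-l)w_l]$. Hence
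\[
X^n=M(z_n)S(r_n)X^{n-1},
\]
where $M(z):(y,w)\mapsto(\hat y,\hat w)$ is defined by
\begin{equation}\label{M}
\begin{aligned}
\hat y&=\frac{\beta_1+(\beta_1-1)z}{\beta_1-z}\,y+\frac{z^2}{\beta_1-z}\sum_{l=2}^k(\beta_1-l)w_l,\\
\hat w_i&=\sum_{l=2}^k\binom li w_l+\frac{\beta_i}{\beta_1-z}\Big[y+\sum_{l=2}^k(z-l)w_l\Big].
\end{aligned}
\end{equation}
Let $b(z)^T$ be the row multiplying $w$ in $\hat y$, and let $T(z)$ be the block multiplying $w$ in $\hat w$. Then $b(z)=O(|z|^2)$, and $T:=T(0)$ has the entries
\begin{equation}\label{T}
T_{il}=\binom li-\frac{l\beta_i}{\beta_1},\qquad 2\le i,l\le k.
\end{equation}
We also use the norm $|X|_z:=|y|+(1+|z|)|w|$.

\begin{lemma}\label{lem:basic}
The step matrices have the following properties.
\begin{itemize}
\item[(I)] The characteristic polynomial of $M(z)$ is $\mu^k(\delta(1-1/\mu)-z)/(\beta_1-z)$.
\item[(II)] The eigenvalues of $T$ are simple, none of them lies in $(-\infty,0]$, and their maximal modulus is $\rho_k$.
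\item[(III)] For $\re z\le0$ and a constant $C=C(k)$,
\[
|M(z)X|_z\le C|X|_z,\qquad |M(z)^kX|_z\le\frac{C}{1+|z|}|X|_z.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(I) Let $z\notin\{0,\beta_1\}$, let $\mu$ solve \eqref{char}, and put $v:=1-1/\mu$. The polynomial
\begin{equation}\label{eigpoly}
Q(x):=\sum_{j=0}^k\binom{x+j-1}{j}v^j
\end{equation}
interpolates $\mu^x$ at $x=0,-1,\dots,-k$, and $Q'(0)=\delta(v)=zQ(0)$. The difference $\mu Q(x)-Q(x+1)$ vanishes at $-1,\dots,-k$, so it is a multiple of $\Lambda$. Thus one step maps $Q$ to $\mu Q$. For all but finitely many $z$ this gives $k$ distinct eigenvalues, and (I) follows by continuity.

(II) The matrix $M(0)$ is block triangular with diagonal blocks $1$ and $T$. So the eigenvalues of $T$ are the roots $\mu\ne1$ of $\mu^k\delta(1-1/\mu)$. This polynomial does not vanish at $0$, and $\delta(1-1/\mu)>0$ for $\mu<0$. The zeros of $\delta'(v)=1+v+\dots+v^{k-1}$ lie on the unit circle. By the Enestr\"om--Kakeya theorem, those of $\delta(v)/v$ satisfy $|v|\ge k/(k-1)$. Hence all roots are simple.

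(III) The first bound is read off from \eqref{M}, and it implies the second for $|z|\le1$. Let $|z|>1$ and take $k$ equal steps from $X$. The values $y^0,\dots,y^k$ are bounded by $C|X|_z$, and the last polynomial interpolates them. Its coefficients $zy^k$ and $z^2w^k$ in \eqref{coord} are therefore bounded by $C|X|_z$, which is the claim.
\end{proof}

\subsection{A stability criterion}

Let $G_{n,i}$ be the value $y^n$ produced by the data $X^i=(1,0)$. Given $X^j$, define
\[
\tilde w^j:=w^j,\qquad\tilde w^i:=T(z_i)D(r_i)\tilde w^{i-1},\qquad
\eta_i:=b(z_i)^TD(r_i)\tilde w^{i-1}\quad\text{for }i>j.
\]
Step $i$ maps $(0,\tilde w^{i-1})$ to $(\eta_i,0)+(0,\tilde w^i)$. By linearity,
\begin{equation}\label{split}
y^n=G_{n,j}\,y^j+\sum_{i=j+1}^nG_{n,i}\,\eta_i.
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $K>0$, let $p\ge0$ be an integer with $m\ge k(p+1)$, and put
\[
\B(s):=\{(y,w):\ |y|\le1,\ |w|\le K(1+s)^p\}.
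\]
Suppose that, for $m\le n<2m$ and $0<r\le R$,
\begin{itemize}
\item[(a)] $S(r)M(z)^n$ maps $\B(|z|)$ into $\B(r|z|)$ for all $z\in\Sigma_\alpha\setminus\{0\}$;
\item[(b)] $\|D(r)T^n\|\le1/2$.
\end{itemize}
Then the scheme is stable in $\Sigma_\alpha$ on $\G(R,m)$.
\end{lemma}

\begin{proof}
Constants may depend on $k,K,p,R$ and $m$. By \textbf{G2}, the step sequence can be cut into pieces of equal steps with lengths in $[m,2m)$. We first show that
\begin{equation}\label{rough}
|y^n|\le C|X^j|_{z_j}\qquad\text{for }n\ge j.
\end{equation}
Since $|S(r)X|_{rz}\le R^{k-1}|X|_z$, Lemma \ref{lem:basic}(III) gives $|X^i|_{z_i}\le C|X^{i-1}|_{z_{i-1}}$. Let $i$ be the first index larger than $j$ at which a piece starts. Then $i\le j+2m$, so that
\[
S(r_i)X^{i-1}\in C|X^j|_{z_j}\,\B(|z_i|).
\]
By (a), this inclusion holds with the same constant at the start of every later piece. Elements of $\B(|z|)$ satisfy $|X|_z\le C(1+|z|)^{p+1}$. As a piece has between $k(p+1)$ and $2m$ steps, Lemma \ref{lem:basic}(III) yields $|X^l|_{z_l}\le C|X^j|_{z_j}$ at the last index $l$ of each of these pieces. Every $n\ge j$ follows such an index, or $j$, by at most $2m$ steps. This proves \eqref{rough}, and in particular $|G_{n,i}|\le C$.

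By (b) and continuity, there is $\varepsilon>0$ such that $\|D(r)T(z)^n\|\le3/4$ for $|z|\le\varepsilon$, $m\le n<2m$ and $0<r\le R$. If $|\lambda\tau|>\varepsilon$, then $1+|z_j|\le C|\lambda\tau|^2$, and \eqref{stable} follows from \eqref{rough} and \eqref{datanorm}. If $|\lambda\tau|\le\varepsilon$, then $|D(r_i)\tilde w^{i-1}|$ shrinks by at least the factor $3/4$ from the start of one piece to the start of the next. Hence $\sum_i|\eta_i|\le C|\lambda\tau|^2|w^j|$, and \eqref{stable} follows from \eqref{split} and \eqref{datanorm}.
\end{proof}

\section{A-stability of the second order scheme}

Let $k=2$ and $\sigma^n:=2w_2^n=P_n''/\lambda^2$. Now $S(r)$ is the identity, and \eqref{M} becomes
\begin{equation}\label{M2}
\begin{pmatrix}y^n\\ \sigma^n\end{pmatrix}
=\frac1{3-2z_n}\begin{pmatrix}3+z_n&-z_n^2/2\\ 2&1-z_n\end{pmatrix}
\begin{pmatrix}y^{n-1}\\ \sigma^{n-1}\end{pmatrix}.
\end{equation}

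\subsection{The sharp step-ratio bound}

Introduce $\kappa^n:=y^n-\frac32z_n\sigma^n$. From \eqref{M2} one obtains
\begin{align}
\kappa^n&=y^{n-1}-\tfrac12z_n\sigma^{n-1}=\Big(1-\frac{r_n}3\Big)y^{n-1}+\frac{r_n}3\kappa^{n-1},\label{kappa}\\
y^n-y^{n-1}&=\tfrac13z_n(2y^n+\kappa^n).\label{increment}
\end{align}
If $\sigma^j=0$ and all ratios are at most $3$, then $\kappa^n$ is a convex combination of earlier values of $y$. Thus \eqref{increment} reads $y^n-y^{n-1}=\sum_{i=j}^n\theta^{(n)}_{n-i}\lambda y^i$, with nonnegative kernels whose sum is $\tau_n$. These are the counterparts of the discrete orthogonal convolution kernels of the variable-coefficient formula, due to Liao and Zhang \cite{LZ}; see also \cite[Lemma 3.1]{LSTZ}.

\begin{theorem}\label{thm:three}
On every grid in $\G(3,1)$ and for every $\lambda$ with $\re\lambda\le0$, the BDF2 scheme satisfies
\[
|y^n|\le|y^j|+\tfrac13\tau^2|P_j''|\qquad\text{for }n\ge j.
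\]
For every $R>3$, it is exponentially unstable on $\G(R,1)$.
\end{theorem}

\begin{proof}
We first bound $G_{n,j}$. Let $y^j=1$ and $\sigma^j=0$, and let $\lambda$ be purely imaginary. We claim that
\begin{equation}\label{inv}
|y^n|\le1,\qquad|\kappa^n|\le1,\qquad|\sigma^n|\le1\qquad\text{for }n\ge j.
\end{equation}
This holds for $n=j$. Assume it for $n-1$ and write $z_n=\ii h$, so that $|3-2z_n|^2=9+4h^2$. Since $r_n\le3$, \eqref{kappa} gives $|\kappa^n|\le1$. The second row of \eqref{M2} gives
\[
(9+4h^2)|\sigma^n|^2\le\big(2+\sqrt{1+h^2}\big)^2\le9+3h^2.
\]
By \eqref{increment} we have $(3-2z_n)y^n=3y^{n-1}+z_n\kappa^n$, and by \eqref{kappa} we have $z_n\kappa^n=\ii hy^{n-1}+h^2\sigma^{n-1}/2$. Therefore
\[
(9+4h^2)|y^n|^2=9|y^{n-1}|^2+h^2|\kappa^n|^2+3h^2\re\big(\overline{y^{n-1}}\sigma^{n-1}\big)\le9+4h^2.
\]
This proves \eqref{inv}. The function $G_{n,j}$ is rational in $\lambda$, with finite poles only on the positive axis. It is bounded by one on the imaginary axis, hence also at infinity. The maximum principle gives $|G_{n,j}|\le1$ for $\re\lambda\le0$.

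For $\re z\le0$ we have $|1-z|\le\frac12|3-2z|$ and $|3-2z|\ge3$. Consequently, in \eqref{split},
\[
|\eta_i|\le\tfrac16|\lambda\tau|^2\,2^{-(i-j-1)}|\sigma^j|=\tfrac13\,2^{-(i-j)}\tau^2|P_j''|.
\]
Summation over $i$ proves the first assertion.

Now let $R>3$ and $\lambda=-1$. Consider the periodic grid on which $L$ ratios equal to $R$ are followed by one ratio $R^{-L}$, and multiply all its steps by a factor tending to infinity. In the variables $(y,\kappa)$, the step map converges to the map given by \eqref{kappa} and $y^n=-\kappa^n/2$. This limit map leaves the line $\kappa=-2y$ invariant and acts on it by the factor $(r_n-1)/2$. So the limiting map over one period has the eigenvalue
\[
\Big(\frac{R-1}2\Big)^L\,\frac{R^{-L}-1}2,
\]
whose modulus exceeds one for large $L$. By continuity, for sufficiently large steps there is a solution $(y^n,\sigma^n)$ that grows exponentially. Since $|\sigma^n|\le\frac23|y^{n-1}|+\frac12|\sigma^{n-1}|$, we must have $\limsup_n|y^n|^{1/n}>1$.
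\end{proof}

\subsection{Using each step size twice}

\begin{theorem}\label{thm:twice}
For every $R\ge1$, the BDF2 scheme is A-stable on $\G(R,2)$.
\end{theorem}

\begin{proof}
We apply Lemma \ref{lem:criterion} with $p=0$ and $K=1/2$. Condition (b) holds because $T=1/3$. Condition (a) says that the square and the cube of the matrix in \eqref{M2}, namely
\[
\frac1{(3-2z)^2}\begin{pmatrix}9+6z&-2z^2\\ 8&1-2z\end{pmatrix},\qquad
\frac1{(3-2z)^3}\begin{pmatrix}27+27z+2z^2&-z^2(13/2+z)\\ 26+4z&1-3z-2z^2\end{pmatrix},
\]
have norm at most one for $\re z\le0$. By the maximum principle it suffices to take $z=\ii h$. Put $d:=\sqrt{9+4h^2}\ge3$. The absolute row sums of the first numerator are
\[
3d+2h^2=d^2-\tfrac12(d-3)^2\le d^2\qquad\text{and}\qquad8+\sqrt{1+4h^2}\le d^2.
\]
For the second numerator, squaring both sides verifies that
\begin{gather*}
|27+27z+2z^2|\le27+\tfrac{23}2h^2,\qquad|13/2+z|\le\tfrac12(d+10),\\
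|26+4z|\le26+h^2,\qquad|1-3z-2z^2|\le1+7h^2.
\end{gather*}
Its row sums are therefore at most
\[
27+\tfrac12h^2(d+33)=d^3-\tfrac18(d-3)^2(7d+9)\le d^3
\qquad\text{and}\qquad27+8h^2\le3d^2\le d^3.
\]
This proves (a).
\end{proof}

\section{The sharp holding time for higher order schemes}

In this section $3\le k\le6$ and $\rho:=\rho_k$.

\subsection{Stability}

For a uniformly exponentially stable family of systems, a holding time logarithmic in the switching gain is sufficient. This is the dwell-time principle of switched systems \cite{Morse}. It does not apply directly here, because the principal eigenvalue of $M(z)$ tends to one as $z\to0$. We therefore treat the principal mode separately.

\begin{theorem}\label{thm:upper}
Let $0\le\alpha<\alpha_k$. There is a constant $c=c(k,\alpha)$ such that, for every $R\ge1$ and $m\ge m_k(R)+c$, the BDF$k$ scheme is stable in $\Sigma_\alpha$ on $\G(R,m)$.
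\end{theorem}

\begin{proof}
We verify the conditions of Lemma \ref{lem:criterion} with $p=k-2$, taking $c\ge k(k-1)$. All constants in this proof depend only on $k$ and $\alpha$. For $n\ge m$ we have
\begin{equation}\label{hold}
R^{k-2}\rho^n\le\rho^c\qquad\text{and}\qquad n\ge c.
\end{equation}
By Lemma \ref{lem:basic}(II), $\|D(r)T^n\|\le CR^{k-2}\rho^n$, so (b) holds for large $c$. To prove (a), let $(y,w)\in\B(|z|)$ and $(\hat y,\hat w):=M(z)^n(y,w)$. The constant $K$ is chosen below.

\emph{Small $z$.} Let $\mu(z)=1+z+O(z^2)$ be the principal root of \eqref{char}, and let $(1,q(z))$ be the eigenvector defined by \eqref{eigpoly}. Since $v=O(|z|)$, the coefficient of $x^i$ in \eqref{eigpoly} is $O(|z|^i)$. Hence $q_i(z)=O(|z|^{i-2})$. In the variables $y$ and $d:=w-yq(z)$, the matrix $M(z)$ acts by
\begin{equation}\label{triang}
y\mapsto\mu(z)y+b(z)^Td,\qquad d\mapsto\tilde T(z)d,
\end{equation}
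where $\tilde T(z):=T(z)-q(z)b(z)^T=T+O(|z|)$. Recall that $T$ is diagonalizable and $\alpha<\pi/2$. So there are $C_1\ge1$, $\gamma>0$ and $\varepsilon\in(0,1]$ such that $\rho+C_1\varepsilon\le\bar\rho:=(1+\rho)/2$ and
\[
|\mu(z)|\le1-\gamma|z|,\qquad|q_i(z)|\le C_1|z|^{i-2},\qquad
\|\tilde T(z)^l\|\le C_1(\rho+C_1|z|)^l\quad(l\ge0)
\]
for $z\in\Sigma_\alpha$ with $0<|z|\le\varepsilon$. Fix $K:=2C_1$. Then $|d|\le C$, and \eqref{triang} gives
\[
|\hat y|\le1-\gamma|z|+C|z|^2\sum_{l\ge0}\bar\rho^{\,l}\le1,
\]
after decreasing $\varepsilon$ if necessary.

Next, $\hat w=\hat yq(z)+\tilde T(z)^nd$. The first term satisfies
\[
|D(r)\hat yq(z)|\le C_1\max_i(r|z|)^{i-2}\le\tfrac K2(1+r|z|)^{k-2}.
\]
For the second we use $\max\{1,r\}\le(1+r|z|)\min\{R,1/|z|\}$ and obtain
\[
|D(r)\tilde T(z)^nd|\le C\omega\,(1+r|z|)^{k-2},\qquad
\omega:=(\rho+C_1|z|)^n\min\{R,1/|z|\}^{k-2}.
\]
If $n|z|\le1$, then $\omega\le e^{C_1/\rho}\rho^nR^{k-2}$. If $n|z|>1$, then $\omega\le\bar\rho^{\,n}n^{k-2}$. In both cases \eqref{hold} gives $C\omega\le K/2$ for large $c$. This proves (a) for $|z|\le\varepsilon$.

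\emph{The remaining $z$.} In the variables $(y,(1-z)w)$, the matrix $M(z)$ is rational and bounded at infinity. It is thus continuous on the compact set $\{z\in\Sigma_\alpha:|z|\ge\varepsilon\}\cup\{\infty\}$. Its spectral radius is less than one at the finite points of this set, and it is nilpotent at infinity, by Lemma \ref{lem:basic}(I) and (III). By compactness there is $\vartheta<1$ such that $|M(z)^lX|_z\le C\vartheta^l|X|_z$ for all $l\ge0$ and all these finite $z$.

We have $|(y,w)|_z\le C(1+|z|)^{k-1}$. By Lemma \ref{lem:basic}(III), the first $k(k-1)$ steps remove the factor $(1+|z|)^{k-1}$. Hence $|\hat y|+|\hat w|\le C\vartheta^n$, and
\[
|D(r)\hat w|\le C\vartheta^n\max\{1,r\}^{k-2}\le C\vartheta^n\varepsilon^{2-k}(1+r|z|)^{k-2}.
\]
Since $n\ge c$, condition (a) follows for large $c$.
\end{proof}

\subsection{Instability}

A grid whose steps only increase cannot be periodic. The next lemma shows that growth gained along an increasing stretch can survive the return to the initial step size. The argument is of the type used for joint spectral radii, which were applied to variable-step BDF in \cite{GZ}.

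\begin{lemma}\label{lem:unstable}
Let $R>1$, and suppose that $|\tr(T^nD(R))|>k-1$ for some $n\ge m$. Then the BDF$k$ scheme is exponentially unstable on $\G(R,m)$.
\end{lemma}

\begin{proof}
The matrix $B:=T^nD(R)$ has order $k-1$, so its spectral radius exceeds one and $\|B^L\|\to\infty$ as $L\to\infty$. Call a product of factors $T^lD(r)$, with $l\ge m$ and $0<r\le R$, a \emph{word}. The product of the numbers $r$ in a word is its \emph{ratio}.

The linear span $\mathcal A$ of all words is closed under multiplication. Since $T$ is invertible, the powers $T^l$, $l\ge m$, span a space containing $I$ and $T$. The matrices $D(r)$ span all diagonal matrices. Hence $\mathcal A$ contains the matrix units $E_{ii}$, and also $E_{il}$ whenever $T_{il}\ne0$. By \eqref{T}, $T_{il}\ne0$ for $i>l$. Moreover $T_{2k}>0$, because $2\beta_2=\sum_{i\ne j}1/(ij)<(k-1)\beta_1$, where $1\le i,j\le k$. Since $E_{il}=E_{i2}E_{2k}E_{kl}$, the space $\mathcal A$ contains all matrices. Fix a finite set $\mathcal V$ of words that spans it.

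Put $m':=\max\{m,k\}$. For $V,V'\in\mathcal V$ and large $L$, consider the word
\[
W:=V\,T^{m'}D(s)\,V'B^L,
\]
where $s=O(R^{-L})$ is chosen so that $W$ has ratio one. With $\mathbf e:=(1,0,\dots,0)^T$ we have $D(s)=\mathbf e\mathbf e^T+O(s)$. Thus
\[
\tr W=\mathbf e^TV'B^LVT^{m'}\mathbf e+O(R^{-L}\|B^L\|).
\]
Since $\mathcal V$ spans all matrices and $T^{m'}\mathbf e\ne0$, the map $Z\mapsto\max_{V,V'}|\mathbf e^TV'ZVT^{m'}\mathbf e|$ is a norm. For large $L$ we can therefore choose $V,V'$ such that $|\tr W|>k-1$. Then $W$ has spectral radius larger than one.

Repeating the runs and ratios of $W$ defines a periodic grid in $\G(R,m)$. Take $\lambda=-1$ and multiply all steps by a factor tending to zero. The map over one period converges to a block triangular matrix with diagonal blocks $1$ and $W$. For small steps there is thus an exponentially growing solution $X^n$. At the end of a run of $m'\ge k$ equal steps, $P_n$ interpolates the last $k+1$ values of $y$. Hence $\limsup_n|y^n|^{1/n}>1$.
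\end{proof}

\begin{theorem}\label{thm:lower}
There is a constant $c=c(k)$ such that the BDF$k$ scheme is exponentially unstable on $\G(R,m)$ whenever $1\le m\le m_k(R)-c$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:basic}(II), $a_n:=(T^n)_{kk}=\sum_\mu c_\mu\mu^n$, where $\mu$ runs through the eigenvalues of $T$. We first show that no coefficient $c_\mu$ vanishes.

Apply \eqref{scheme} to $u'=0$ with $t_n=n$ and $P_0(t)=t^k$. The Taylor coefficients of orders $2,\dots,k$ are then propagated by $T$. So $a_n$ is the leading coefficient of $P_n$, and $e_n=k!(a_n-a_{n-1})$. The conditions $P_n'(n)=0$ form the convolution equation
\begin{equation}\label{conv}
\sum_{j=1}^n\Lambda'(n-j)\,e_j=-kn^{k-1},\qquad n\ge1.
\end{equation}
We have $\sum_{n\ge0}\Lambda(n)\zeta^n=(1-\zeta)^{-k-1}$. Also $\Lambda'=\delta(\nabla)\Lambda$, where $\nabla$ is the backward difference, and $\Lambda$ vanishes at $-1,\dots,-k$. Hence
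\[
\sum_{n\ge0}\Lambda'(n)\zeta^n=\frac{\delta(1-\zeta)}{(1-\zeta)^{k+1}}.
\]
Further, $\sum_{n\ge1}n^{k-1}\zeta^n=\zeta\mathcal E(\zeta)/(1-\zeta)^k$, where $\mathcal E$ is an Eulerian polynomial and so has only negative real zeros. Inverting the convolution \eqref{conv} gives
\[
\sum_{n\ge1}e_n\zeta^n=-\frac{k\zeta(1-\zeta)\mathcal E(\zeta)}{\delta(1-\zeta)}.
\]
No eigenvalue $\mu$ of $T$ is negative, so this function has a pole at every $\zeta=1/\mu$. Thus all $c_\mu$ are nonzero.

The Vandermonde matrix of the eigenvalues is invertible. It follows that, for some $c_0=c_0(k)>0$ and every $m$, there is $n\in[m,m+k-2]$ with $|a_n|\ge c_0\rho^m$. For this $n$,
\begin{equation}\label{trace}
|\tr(T^nD(R))|=\Big|\sum_{i=2}^kR^{i-2}(T^n)_{ii}\Big|\ge R^{k-2}\rho^m\,(c_0-C/R).
\end{equation}
If $1\le m\le m_k(R)-c$, then $R^{k-2}\ge R^{k-2}\rho^m\ge\rho^{-c}$. For large $c$ the right-hand side of \eqref{trace} therefore exceeds $k-1$, and Lemma \ref{lem:unstable} applies.
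\end{proof}

\begin{remark}\label{rem:classical}
Classical zero-stability asks for uniformly bounded products of the matrices $r^2TD(r)$, which propagate the scaled derivatives $\tau_n^iP_n^{(i)}(t_n)/i!$, $i\ge2$, for $u'=0$. Since $\det T=1/(k\beta_1)$, on $\G(R,m)$ it requires
\[
R^{(k-1)(k+2)/2}\le(k\beta_1)^m.
\]
This means $R\le3^{m/2}$ for $k=2$, and $R\le(11/2)^{4/5}<4$ for $k=3$, $m=4$. For $k\ge3$ and large $R$, \eqref{trace} shows that it requires $m\ge k\ln R/|\ln\rho_k|-O(1)$. Our stability theorems thus cover grid classes on which classical zero-stability fails. The estimate \eqref{stable} is weaker, since it weights the scaled derivatives by $(\tau/\tau_j)^2$. The next section shows that this weight costs no accuracy.
\end{remark}

\section{Error estimates}

We return to \eqref{ode}. We use the theorem of Crouzeix and Palencia \cite{CP}: if $A$ is a bounded Hilbert space operator with numerical range $W(A)$, and $\varphi$ is a rational function without poles in $\overline{W(A)}$, then $\|\varphi(A)\|\le(1+\sqrt2)\sup_{W(A)}|\varphi|$. Let $\pi_n$ be the Taylor polynomial of degree $k$ of $u$ at $t_n$.

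\begin{theorem}\label{thm:error}
Assume that the BDF$k$ scheme is stable in $\Sigma_\alpha$ on $\G(R,m)$, that $W(A)\subset\Sigma_\alpha$, and that $u\in C^{k+1}$. Then, on every grid in $\G(R,m)$,
\[
\|u(t_n)-y^n\|\le C\Big(\|P_0-\pi_0\|_0+\tau^k\int_0^{t_n}\|u^{(k+1)}(s)\|\,\mathrm ds\Big),\qquad n\ge0.
\]
The constant $C$ depends only on $k$ and on the constant in \eqref{stable}.
\end{theorem}

\begin{proof}
For $g=0$, the scheme started at level $j$ gives $y^n=\sum_{i\ne1}\varphi_i(A)P_j^{(i)}(t_j)$, with rational functions $\varphi_i$ whose poles are positive. By \eqref{stable}, on $\Sigma_\alpha$ we have $|\varphi_0|\le C$ and $|\varphi_i|\le C\tau^2\tau_j^{i-2}$ for $i\ge2$. So \eqref{stable} also holds for the operator $A$, with an extra factor $1+\sqrt2$.

For an arbitrary polynomial $Q$ of degree at most $k$, the homogeneous step $n$ is the linear map
\[
\Phi_nQ:=Q+\Lambda\Big(\frac{\cdot-t_n}{\tau_n}\Big)(\beta_1-\tau_nA)^{-1}\big(\tau_nAQ(t_n)-\tau_nQ'(t_n)\big).
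\]
The error polynomial $Z_n:=P_n-\pi_n$ satisfies $Z_n'(t_n)=AZ_n(t_n)$. By \eqref{scheme},
\begin{equation}\label{erroreq}
Z_n=\Phi_nZ_{n-1}+\Phi_nQ_n,\qquad
Q_n(t):=\pi_{n-1}(t)-\pi_n(t)=-\int_{t_{n-1}}^{t_n}\frac{(t-s)^k}{k!}u^{(k+1)}(s)\,\mathrm ds.
\end{equation}
With $I_n:=\int_{t_{n-1}}^{t_n}\|u^{(k+1)}(s)\|\,\mathrm ds$ we have $\tau_n^i\|Q_n^{(i)}(t_n)\|\le\tau_n^kI_n$ for $0\le i\le k$. Since $A$ is dissipative, $\|(\beta_1-\tau_nA)^{-1}\|\le1/\beta_1$ and $\|\tau_nA(\beta_1-\tau_nA)^{-1}\|\le2$. Therefore
\[
\|\Phi_nQ_n\|_n\le C\tau^2\tau_n^{k-2}I_n\le C\tau^kI_n.
\]
Each $\Phi_jQ_j$ is an admissible starting polynomial at level $j$ for the homogeneous scheme. Superposition in \eqref{erroreq} now gives $\|Z_n(t_n)\|\le C\big(\|Z_0\|_0+\sum_{j=1}^n\|\Phi_jQ_j\|_j\big)$, which is the claim.
\end{proof}

For $k=2$ and $P_0(t)=u_0+tu'(0)$, the starting error equals $\tau^2\|u''(0)\|$. So BDF2 converges with order two for every dissipative $A$, both on $\G(3,1)$ and on $\G(R,2)$.

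\section{An example: the step-size rule of LSODE}

LSODE uses the orders $k\le5$. Apart from start-up and failed steps, its step sequences at a fixed order belong to $\G(10,k+1)$. The constants $c$ of Section 4 are not explicit, but Lemmas \ref{lem:criterion} and \ref{lem:unstable} decide this case by finite calculations in rational arithmetic.

\begin{theorem}\label{thm:lsode}
On $\G(10,k+1)$, the BDF$k$ scheme is A-stable for $k=2$, A$_0$-stable for $k=3$, and exponentially unstable for $k=4$ and $k=5$.
\end{theorem}

\begin{proof}
The case $k=2$ is contained in Theorem \ref{thm:twice}.

\emph{The case $k=3$.} Let $z=-x$ with $x\ge0$, and put $\Delta:=11+6x$. By \eqref{M},
\[
M(-x)=\frac U\Delta,\qquad
U:=\begin{pmatrix}11-5x&-x^2&-7x^2\\ 6&-1&15+12x\\ 1&-2-x&8+5x\end{pmatrix}.
\]
We apply Lemma \ref{lem:criterion} with $m=4$, $p=0$ and $K=1$. Since $S(r)=\diag(1,1,r)$, condition (a) holds if $\|S(10)M(-x)^n\|\le1$ for $4\le n\le7$. Put $N:=\max\{n,6\}$ and expand
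\[
\Delta^NS(10)M(-x)^n=\Delta^{N-n}S(10)U^n=\sum_iC_{n,i}\,x^i.
\]
The integer matrices $C_{n,i}$ are conveniently obtained from $U^n=18U^{n-1}-9\Delta U^{n-2}+2\Delta^2U^{n-3}$, and they vanish for $i>6$. Table \ref{tab} lists their norms. None exceeds the coefficient of $x^i$ in $\Delta^N$. Since $x\ge0$, the triangle inequality gives (a).

\begin{table}[htb]
\centering\small
\caption{The exact norms $\|C_{n,i}\|$ and the coefficients of $x^i$ in $\Delta^6$ and $\Delta^7$.}\label{tab}
\begin{tabular}{c|rrrr|rr}
\toprule
$i$&$n=4$&$n=5$&$n=6$&$\Delta^6$&$n=7$&$\Delta^7$\\
\midrule
0&1771561&1771561&1771561&1771561&19487171&19487171\\
1&5024800&5296280&4831530&5797836&62004635&74405562\\
2&7529520&4642800&7835112&7906140&109255788&121754556\\
3&4531680&2642868&5641704&5749920&94959792&110685960\\
4&1386720&1598400&1587600&2352240&39740760&60374160\\
5&444096&269568&85536&513216&4434048&19758816\\
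6&31104&10368&0&46656&155520&3592512\\
\bottomrule
\end{tabular}
\end{table}

At $x=0$, the lower right blocks give $11^n\|D(10)T^n\|=3840$, $42600$, $244520$ and $774440$ for $n=4,5,6,7$. Each of these is less than $11^n/2$, so (b) holds.

\emph{The case $k=4$.} Put $s_n:=\tr(T^nD(10))$. By \eqref{T} and the Cayley--Hamilton theorem,
\[
T=\frac1{50}\begin{pmatrix}-20&45&160\\ -20&20&160\\ -2&-3&46\end{pmatrix},\qquad
25s_n=23s_{n-1}-13s_{n-2}+3s_{n-3}.
\]
From $s_0=111$, $s_1=95.6$ and $s_2=48.392$ we obtain the exact values $s_3=8.12864$, $s_4=-6.2134912$ and $s_5=-4.136264704$. Since $|s_5|>3$, Lemma \ref{lem:unstable} applies.

\emph{The case $k=5$.} Here
\[
T=\frac1{274}\begin{pmatrix}-176&147&744&1615\\ -170&19&756&2315\\ -30&-45&214&1295\\ -2&-3&-4&269\end{pmatrix},
\]
and $137s_n=163s_{n-1}-137s_{n-2}+63s_{n-3}-12s_{n-4}$. The starting values are
\[
s_0=1111,\qquad s_1=\frac{290414}{274},\qquad s_2=\frac{54758096}{274^2},\qquad s_3=\frac{4702178504}{274^3}.
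\]
They give $s_4=-67.31\ldots$, $s_5=-66.11\ldots$ and $s_6=29.88\ldots$. Since $s_6>4$, Lemma \ref{lem:unstable} applies again.
\end{proof}

\begin{remark}
The unstable grids are permitted by the ratio and holding rules. We do not claim that an error controller would select them. The theorem shows that, at orders four and five, these two rules alone cannot guarantee stability.
\end{remark}

\section{Conclusions}

We have determined how long the Nordsieck BDF schemes must hold a step size. At order two the answer is exact: no holding is needed for ratios up to $3$, and two steps are necessary and sufficient for larger ratio bounds. At orders three to six the holding time is $(k-2)\ln R/|\ln\rho_k|$, up to an additive constant that we have not computed. In the stable cases the schemes converge with full order, independently of the stiffness. The analysis is restricted to a fixed order and to linear problems with a time-independent operator. Order changes, step reductions inside a holding period, and nonlinear problems remain to be studied.

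\end{document}
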